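\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gap}{\mathrm{gap}}

\title{Is Any Learning Algorithm Good for the Learners?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brown, Schneider and Vodrahalli showed that no-swap-regret learning typically fails to be an equilibrium of the metagame in which players choose their algorithms. We ask whether some other way of learning does better, and answer the question for all algorithms at once. Suppose that $n$ players have payoffs in $[0,1]$ and that each knows only her own. We prove that the smallest per-round incentive to deviate which algorithms can guarantee in all games is exactly $1-1/n$. This value is attained by letting the players take turns dictating the outcome. Communication, mediation and threats of punishment cannot improve it, even if the only deviations allowed are constant actions. For algorithms that are not told the horizon, the same bound holds when the game is drawn from a commonly known distribution and the deviator also knows only her own payoffs. For two players with $N$ actions each, we show that the optimal incentive to deviate is $1/2-\Theta(N^{-1/2})$. Finally, we show that a cap of $\rho$ on average regret raises the optimum to $1-\Theta(\sqrt\rho)$ as $\rho\to0$, while independently drawn payoffs lower it to at most $1/4$ for any number of players.
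\end{abstract}

\section{Introduction}

Is there a way of learning to play games that no player would want to abandon? Someone who enters a repeated game usually knows what she wants but not what her opponents want, and this is a standard reason for handing the play to a learning algorithm. Convergence theorems describe what happens when everyone does so. They do not say that doing so is in anyone's interest. Brown, Schneider and Vodrahalli \cite{BSV} studied this issue through a \emph{metagame} whose strategies are algorithms. They proved that in almost every two-player game without a pure Nash equilibrium, no pair of no-swap-regret algorithms is an approximate equilibrium of the metagame.

This leaves open whether the fault lies with swap regret or with learning itself. Players who know the whole game can simply repeat a Nash equilibrium. When payoffs are private, examples of Koren \cite{Koren} and of Brafman and Tennenholtz \cite{BT} rule out exact equilibria. Those examples still leave room for an algorithm that is \emph{nearly} stable in every game, perhaps one that exchanges information, settles on a compromise and punishes departures from it. We show that there is no such algorithm, and we determine how unstable learning has to be.

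\subsection{Our results}

We consider $n$ players with $N$ actions each and payoffs in $[0,1]$. An algorithm knows its own player's payoffs and observes all actions. It is otherwise unrestricted. The \emph{gap} of a player is the amount that she can add to her average payoff by switching algorithms.

\paragraph{How stable can learning be?}
If the players take turns choosing their favorite action profile, each gets a $1/n$ share of her highest payoff, so every gap is at most $1-1/n$. Our main result (Section~\ref{sec:stability}) is that this naive rule is optimal. For every profile of algorithms and every horizon, there is a game in which some player gains $1-1/n-o_N(1)$ per round just by repeating one action. More generally, gaps $\varepsilon_1,\dots,\varepsilon_n$ can be guaranteed in all games if and only if
\[
\sum_{i=1}^n(1-\varepsilon_i)\le 1 .
\]
With two players, removing one player's incentive to deviate leaves the other with the largest incentive possible.

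The proof rests on a distribution over games built in Section~\ref{sec:games}. In these games at most one player is paid in any round. Nevertheless, every player has an action that is almost always paid, whatever her opponents do on the basis of their own payoffs.

\paragraph{Does the deviator need to know the game?}
One might suspect that the deviator gains only because she is better informed than the algorithms. In Section~\ref{sec:learning} we remove this advantage. Let the game be drawn from our distribution, let all algorithms be designed for that distribution, and let the deviator know only her own payoffs. If the algorithms are not told the horizon, some player still gains $1-1/n-o_N(1)$ per round at every sufficiently large horizon. In fact, the horizons at which this fails lie in a bounded number of intervals on a logarithmic scale, and the bound does not depend on the algorithms. The deviator learns which action to repeat, and her method works against arbitrary horizon-free opponents.

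\paragraph{What do the best algorithms achieve?}
For two players and a fixed $N$, taking turns can be beaten, but only slightly. In Section~\ref{sec:algorithms} we show that the optimal gap is $1/2-\Theta(N^{-1/2})$. We also examine two changes to the problem. If average regret must be at most $\rho$, the optimal gap is $1-\Theta(\sqrt\rho)$ for small $\rho$. Thus no-regret algorithms are as unstable as possible in the worst case, although regret $3-2\sqrt2<0.18$ is already compatible with a gap of $1/2$. If instead the players' payoffs are drawn independently from a known distribution, a gap of $1/4$ is achievable for every $n$.

\subsection{Related work}

The closest earlier results are qualitative. Brafman and Tennenholtz \cite{BT} asked for learning algorithms that are in equilibrium in every game of a class. They constructed such algorithms for two players who observe each other's payoffs, and showed that they need not exist otherwise. In the theory of repeated games with incomplete information \cite{AM}, our setting is the case of \emph{known own payoffs}. Horizon-free equilibria exist there when only one of two players has private information \cite{Shalev}, and Koren \cite{Koren} showed that they can fail to exist when both do. H\"orner and Lovo \cite{HL} and H\"orner, Lovo and Tomala \cite{HLT} characterized the payoffs of equilibria that do not depend on beliefs. To our knowledge, the worst-case size of the incentive to deviate has not been determined in any of these models.

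Work on strategizing against learners usually fixes a class of algorithms and asks what an opponent can extract from it \cite{DSS,MMSS,BSV}, or which algorithm a learner should commit to \cite{ACS}. Recent papers treat non-manipulability with more than two players \cite{CFLW} and uncoupled learning in the presence of a deviating player \cite{SM}. Ananthakrishnan et al.\ \cite{AHPY} study what an uninformed player can achieve in equilibria between algorithms. The gain from a constant deviation is a form of policy regret \cite{ADMM}, so our lower bound shows that large policy regret is unavoidable even among cooperating algorithms. Goldberg and Pastink \cite{GP} study approximate equilibria of a one-shot game with private payoffs and limited communication; in our setting communication is unlimited and the obstacle is incentives.

We borrow several ideas. Taking turns is the random dictatorship of social choice \cite{Gibbard}. Waiting until an opponent has revealed all that he will ever reveal goes back to Aumann, Maschler and Stearns \cite{AM}, and we analyze the subsequent choice of action with the information inequality that Russo and Van Roy \cite{RVR} used for Thompson sampling. Protocols that announce payoffs, follow a schedule and punish departures are standard \cite{Koren,HL}; a schedule with a no-regret fallback appears in \cite{BSV}.

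\subsection{Notation and preliminaries}\label{sec:prelim}

A game is a tuple $G=(u_1,\dots,u_n)$ of functions $u_i:[N]^n\to[0,1]$, where $n,N\ge2$. We extend payoffs linearly to mixed strategies and joint distributions. When $n=2$ we write $G=(A,B)$ and also use $A$ and $B$ as the names of the row and column players. In each round the players choose actions simultaneously and then observe the action profile.

An \emph{algorithm} for player $i$ is a randomized rule that chooses her next action from $u_i$ and the past profiles. It does not receive the other payoffs $u_{-i}$, so it is uncoupled in the sense of \cite{HM}. It may depend on the horizon $T$, and we call it \emph{anytime} if it does not. For a profile $\LL$ of algorithms, $U_i^T(G;\LL)$ is the expected average payoff of player $i$ over the first $T$ rounds.

\begin{definition}[Gaps]
For a game $G$ and a distribution $\D$ over games, let
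\begin{align*}
\gap_i^T(G;\LL)&=\sup_{\LL_i'}\;U_i^T(G;\LL_i',\LL_{-i})-U_i^T(G;\LL),\\
\gap_i^T(\D;\LL)&=\sup_{\LL_i'}\;\E_{G\sim\D}\big[U_i^T(G;\LL_i',\LL_{-i})-U_i^T(G;\LL)\big].
\end{align*}
The \emph{optimal gap} is $\varepsilon(n,N)=\inf_{\LL}\sup_G\limsup_{T\to\infty}\max_i\gap_i^T(G;\LL)$, where the infimum is over anytime profiles.
\end{definition}

The first quantity is the incentive to deviate in the metagame of \cite{BSV}, where $\LL_i'$ can be tailored to $G$. In the second, the deviator knows $\D$ and $\LL_{-i}$, but learns about $u_{-i}$ only through play. Clearly $\gap_i^T(\D;\LL)\le\E_{G\sim\D}\,\gap_i^T(G;\LL)$.

Our lower bounds in Sections~\ref{sec:stability} and~\ref{sec:learning} use only one property of the deviator's opponents: their actions are determined by $u_{-i}$, by her past actions, and by random bits $\omega$ that are independent of the game. The bounds therefore remain true if the players can send messages, share randomness, pool their information or report to a mediator. The deviator sends fixed messages and ignores those she receives.

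For a distribution $\varphi$ on $[N]^2$, the \emph{swap regret} of $A$ is $\max_f\E_{(a,b)\sim\varphi}[A(f(a),b)-A(a,b)]$, over all maps $f:[N]\to[N]$. Her \emph{external regret} is the same maximum over constant maps. The regrets of $B$ are defined symmetrically. An algorithm \emph{has regret at most $\rho$} if, for each payoff matrix, the expected empirical distribution of play has regret at most $\rho+o(1)$ as $T\to\infty$, uniformly over the opponent's strategies.

\section{Games with concealed punishments}\label{sec:games}

We begin with the payoff that a player can secure by committing to one action, when her opponents see this action but not her payoffs.

\begin{definition}[Commitment value]
Let $\D$ be a finitely supported distribution over games, and let $a_i^*$ be a random action jointly distributed with $G\sim\D$. Its \emph{commitment value} is
\[
v_i(a_i^*)=\E\Big[\min_{a_{-i}}\ \E\big[u_i(a_i^*,a_{-i})\,\big|\,u_{-i},a_i^*\big]\Big].
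\]
\end{definition}

\begin{proposition}\label{prop:commit}
Suppose that player $i$ plays a fixed, possibly empty, sequence of actions and then repeats $a_i^*$. Against any algorithms, her expected payoff in each round in which she repeats $a_i^*$ is at least $v_i(a_i^*)$.
\end{proposition}
\begin{proof}
The opponents' profile in such a round is a function of $(u_{-i},a_i^*,\omega)$, and $\omega$ is independent of $(G,a_i^*)$. Conditioned on these three variables, her expected payoff is therefore at least the minimum in the definition.
\end{proof}

If $\D$ consists of a single game, the players can collect their commitment values simultaneously, by all playing $a_i^*$. With private payoffs this can fail almost as badly as possible.

\begin{theorem}\label{thm:games}
Let $n,K\ge2$, $N\ge K^{2(n-1)}$ and $\eta=(n-1)/K$. There are a distribution $\D$ over games with payoffs in $\{0,1\}$ and random actions $a_1^*,\dots,a_n^*$ such that:
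\begin{enumerate}
\item in every game of the support, $\sum_i u_i(a)\le1$ for every profile $a$;
\item $v_i(a_i^*)\ge1-\eta$ for every player $i$.
\end{enumerate}
\end{theorem}

We describe the case $n=2$ and $N=K^2$ here. Let $m=K-1$. Choose distinct rows $r_0,r_1,\dots,r_m,\bar r_1,\dots,\bar r_m$ and distinct columns $c_0,c_1,\dots,c_m,\bar c_1,\dots,\bar c_m$ uniformly at random, and choose $M\in\{0,1\}^{m\times m}$ uniformly at random. These three choices are independent. The payoffs are given in Table~\ref{tab:game}, and the special actions are $r_0$ and $c_0$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|}
 & $c_0$ & $c_l$ & $\bar c_l$ & other columns\\\hline
$r_0$ & $0,\ 0$ & $1,\ 0$ & $0,\ 0$ & $1,\ 0$\\\hline
$r_k$ & $0,\ 1$ & $M_{kl},\ 1-M_{kl}$ & $1-M_{kl},\ 0$ & $1,\ 0$\\\hline
$\bar r_k$ & $0,\ 0$ & $0,\ M_{kl}$ & $0,\ 0$ & $0,\ 0$\\\hline
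other rows & $0,\ 1$ & $0,\ 1$ & $0,\ 0$ & $0,\ 0$\\\hline
\end{tabular}
\caption{The payoffs $A,B$ of the two-player game, for $k,l\in[m]$.}\label{tab:game}
\end{table}

Player $B$ has a perfect punishment, since column $c_0$ gives $A$ nothing. However, his own payoffs do not tell him which of $c_0,\dots,c_m$ it is, and the other $m$ of these columns pay $A$ in full when she plays $r_0$. The barred actions and the matrix $M$ make these $K$ columns look alike to him. They do so while keeping the players' payoffs disjoint and concealing $r_0$ from $A$ in the same way. For more players, we place an independent copy of this game between each pair. The proof is in Appendix~\ref{app:games}.

\section{Stability of arbitrary learning algorithms}\label{sec:stability}

In the games of Theorem~\ref{thm:games}, each player can earn almost $1$ by deviating, while together they earn at most $1$. This gives our main lower bound.

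\begin{theorem}\label{thm:main}
Let $\D$ and $\eta$ be as in Theorem~\ref{thm:games}. For every horizon $T$ and every profile $\LL$ of algorithms,
\[
\E_{G\sim\D}\sum_{i=1}^n\gap_i^T(G;\LL)\ \ge\ n-1-n\eta .
\]
In particular, in some game some player has gap at least $1-1/n-\eta$. Moreover, with probability at least $1-\sqrt\eta$ over $G\sim\D$, some player has gap at least $1-1/n-\sqrt\eta$. All of this holds even if deviations are restricted to constant actions.
\end{theorem}
\begin{proof}
Let $X_i(G)\le1$ be the highest average payoff that player $i$ can get against $\LL_{-i}$ in $G$ with a constant action. Proposition~\ref{prop:commit} gives $\E X_i\ge1-\eta$. Since $\sum_iU_i^T(G;\LL)\le1$,
\[
\sum_i\gap_i^T(G;\LL)\ \ge\ n-1-\sum_i\big(1-X_i(G)\big).
\]
The last sum is nonnegative and has mean at most $n\eta$. Taking expectations gives the first claim, and Markov's inequality gives the claim about probability.
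\end{proof}

A matching upper bound needs no punishments at all.

\begin{proposition}[Taking turns]\label{prop:turns}
For any weights $w_i\ge0$ that sum to $1$, there is an anytime profile with $\gap_i^T(G;\LL)\le1-w_i+o(1)$ for every game $G$ and player $i$.
\end{proposition}
\begin{proof}
In the first $n$ rounds, each player plays the $n$ coordinates of a profile that maximizes her payoff. Afterwards, all follow a fixed schedule in which the profile named by player $i$ has limiting frequency $w_i$. She earns at least $w_i\max u_i-o(1)$, and no deviation earns more than $\max u_i$.
\end{proof}

Letting $K$ grow in Theorem~\ref{thm:main} now determines which guarantees are possible.

\begin{corollary}\label{cor:region}
Let $\varepsilon_1,\dots,\varepsilon_n\in[0,1]$. There exist, for every $N$, algorithms with $\limsup_T\gap_i^T(G;\LL)\le\varepsilon_i$ for all $G$ and $i$ if and only if $\sum_i(1-\varepsilon_i)\le1$. Also, $\lim_{N\to\infty}\varepsilon(n,N)=1-1/n$.
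\end{corollary}

The lower bound does not rely on ties or on a set of games of measure zero. Fix $\sigma\in(0,1/2)$ and replace each $u_i$ by $(1-\sigma)u_i+\sigma\xi_i$, where all entries of $\xi_1,\dots,\xi_n$ are independent and uniform in $[0,1]$. The resulting distribution has a density. Each player recovers $u_i$ by rounding, and the others' noise can be counted among their random bits. The gain from each of our deviations, here and in the next section, therefore drops by at most $2\sigma$.

\section{Learning to deviate in unknown games}\label{sec:learning}

The deviator in Theorem~\ref{thm:main} needs to know $a_i^*$, which her own payoffs do not reveal. Brown et al.\ \cite{BSV} showed how to learn a commitment against a no-regret opponent, who must eventually best respond. An arbitrary opponent is harder to learn from. He may stay silent for a long time, and he may use the deviator's experiments to discover how to punish her. Nevertheless, the commitment value can be attained against all anytime opponents.

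\begin{theorem}\label{thm:learn}
Let $\D$ be any finitely supported distribution over games, let $a_i^*$ have commitment value $v$, and let $\LL_{-i}$ be anytime algorithms. Fix $\delta\in(0,1)$ and an integer $q\ge1/\delta$.
\begin{enumerate}
\item There is an anytime algorithm $\LL_i'$ with $\liminf_T\E_{G\sim\D}\,U_i^T(G;\LL_i',\LL_{-i})\ge v-\delta$.
\item For all but at most $N\ln N/\delta^2$ integers $k\ge1$, there is an anytime algorithm $\LL_i'$ with $\E_{G\sim\D}\,U_i^T(G;\LL_i',\LL_{-i})\ge v-2\delta$ for every $T\in[q^k,q^{k+1})$.
\end{enumerate}
\end{theorem}

The deviator first plays a probing sequence that does not depend on her payoffs, so it reveals nothing about them. She chooses this sequence to extract nearly all the information about $a_i^*$ that the opponents will ever give away. She then draws an action from the posterior distribution of $a_i^*$ and repeats it. If this did much worse than repeating $a_i^*$ itself, the opponents' reaction to some constant action would carry further information about $a_i^*$, contrary to the choice of the probe. The proof is in Appendix~\ref{app:learn}. Applying the theorem to each player, and using $\sum_iu_i\le1$, gives the following.

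\begin{corollary}\label{cor:bayes}
Let $\D$ and $\eta$ be as in Theorem~\ref{thm:games}. Every anytime profile $\LL$ satisfies
\[
\liminf_{T\to\infty}\ \sum_{i=1}^n\gap_i^T(\D;\LL)\ \ge\ n-1-n\eta .
\]
Moreover, for $\delta$ and $q$ as in Theorem~\ref{thm:learn}, we have $\max_i\gap_i^T(\D;\LL)\ge1-1/n-\eta-2\delta$ at every horizon $T$ outside at most $1+nN\ln N/\delta^2$ of the intervals $[q^k,q^{k+1})$, $k\ge0$.
\end{corollary}

By Proposition~\ref{prop:turns}, the constant $1-1/n$ is again optimal. In the language of \cite{AM}, for every $\varepsilon<1-1/n$ there is a repeated game with known own payoffs that has no uniform $\varepsilon$-equilibrium.

The restriction to anytime algorithms is necessary here. For a fixed $T$ and a finitely supported $\D$, the metagame is finite and has an exact equilibrium by Nash's theorem. Such an equilibrium must be tuned both to the distribution, by Theorem~\ref{thm:main}, and to the horizon, by Corollary~\ref{cor:bayes}.

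\section{Algorithms with the smallest gap}\label{sec:algorithms}

\subsection{Games with a fixed number of actions}

Concealing a punishment takes many actions, and an algorithm can exploit this. For two players, the construction of Section~\ref{sec:games} uses the right number up to a constant factor.

\begin{theorem}\label{thm:rate}
For every $N\ge4$,
\[
\frac12-\frac1{\lfloor\sqrt N\rfloor}\ \le\ \varepsilon(2,N)\ \le\ \frac12-\frac1{300\sqrt N}.
\]
\end{theorem}

The lower bound follows from Theorem~\ref{thm:main}, because $\D$ has finite support. For the upper bound, the players announce their payoffs and mostly take turns. A player who departs from the schedule faces a mixture of three responses: a uniformly random action, a random action among those that are good for the punisher on average, and a no-regret algorithm. We show that if both players can earn $1-O(N^{-1/2})$ against these responses, then some outcome gives both of them at least $3/4$. Spending a small share of the time on that outcome lowers the gap, and the share is too small to make lying attractive. The proof is in Appendix~\ref{app:rate}.

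\subsection{Algorithms with bounded regret}

A player may also want protection against opponents who are not running any agreed algorithm. The next theorem gives the price of this protection in terms of stability.

\begin{theorem}\label{thm:regret}
Let $n=2$ and $\rho\in(0,1)$.
\begin{enumerate}
\item There is a $2\times2$ game in which any two algorithms with external regret at most $\rho$ leave player $A$ with a gap of at least $1-4\sqrt\rho-o(1)$.
\item For every $N$ and $\delta>0$, there are anytime algorithms with swap regret at most $\rho+\delta$ such that, in every game, both gaps are at most $\max\{1/2,\,(1-\sqrt{\rho/2})^2\}+\delta+o(1)$.
\end{enumerate}
\end{theorem}

The two terms of the maximum are equal at $\rho=3-2\sqrt2$. The algorithms in the second part use a simple observation: an outcome that is worth a great deal to a player cannot cause her much regret. The proof is in Appendix~\ref{app:regret}.

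\subsection{Independent payoffs}

The payoffs in Theorem~\ref{thm:games} are correlated across players. For Corollary~\ref{cor:bayes}, this cannot be avoided.

\begin{theorem}\label{thm:indep}
Let $\D$ be a finitely supported distribution under which $u_1,\dots,u_n$ are independent. There is an anytime profile with $\gap_i^T(\D;\LL)\le1/4+1/T$ for every player $i$ and horizon $T$.
\end{theorem}

The proof is in Appendix~\ref{app:indep}. We have not determined the best constant for independent payoffs, or the exact curve between the two bounds of Theorem~\ref{thm:regret}.

\appendix

\section{Proof of Theorem~\ref{thm:games}}\label{app:games}

We first analyze the two-player game, which has $K^2$ rows and $K^2$ columns. Table~\ref{tab:game} shows that $A+B\le1$ in every cell.

\begin{lemma}\label{lem:hide}
For every column $c$, $\Pr[A(r_0,c)=0\mid B,r_0]=1/K$. For every row $r$, $\Pr[B(r,c_0)=0\mid A,c_0]=1/K$.
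\end{lemma}
\begin{proof}
Exchanging the players and replacing $M$ by the matrix with $(k,l)$ entry $1-M_{lk}$ leaves the construction unchanged. It therefore suffices to prove the first claim.

Let $C=\{c_0,\dots,c_m\}$ and $\bar C=\{\bar c_1,\dots,\bar c_m\}$, and let $P_k$ be the unordered pair $\{r_k,\bar r_k\}$. The matrix $B$ is zero outside the columns of $C$. A column of $C$ is $0$ in row $r_0$, is $1$ in exactly one row of each pair $P_k$, and is $1$ in all remaining rows. Say that the column \emph{selects} the row of $P_k$ in which it is $1$. Then $(B,r_0)$ is a function of
\[
Z=\big(r_0,\ P_1,\dots,P_m,\ C,\ \text{the row selected by each $c\in C$ in each $P_k$}\big).
\]

Condition on $r_0$, on the pairs $P_k$, and on all of $c_0,\dots,c_m,\bar c_1,\dots,\bar c_m$. Which member of $P_k$ is $r_k$ is then a fair coin, independently for each $k$. Column $c_0$ selects $r_k$, and for $l\ge1$ column $c_l$ selects $r_k$ exactly when $M_{kl}=0$. Hence the $Km$ selections are independent and uniform. This conditional law does not depend on which element of $C$ is $c_0$, or on $\bar C$. It follows that, given $Z$, the column $c_0$ is uniform in $C$, and $\bar C$ is a uniform $m$-subset of the $K^2-K$ columns outside $C$.

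Finally, $A(r_0,c)=0$ exactly when $c=c_0$ or $c\in\bar C$. Given $Z$, this has probability $1/K$ if $c\in C$, and probability $m/(K^2-K)=1/K$ if $c\notin C$. Averaging over $Z$ given $(B,r_0)$ completes the proof.
\end{proof}

Now let $n\ge2$ and suppose first that $N=K^{2(n-1)}$. For each pair of players $\{i,j\}$, draw an independent copy of the two-player game. Write $u_{ij}$ and $a_{ij}^*$ for the payoff function and the special action of player $i$ in this copy. An action of player $i$ is a tuple $a_i=(a_{ij})_{j\ne i}$, with one action for each of her $n-1$ copies. Define
\[
u_i(a)=\prod_{j\ne i}u_{ij}(a_{ij},a_{ji}),\qquad a_i^*=(a_{ij}^*)_{j\ne i}.
\]
If $u_i(a)=u_j(a)=1$ with $i\neq j$, then both players are paid in the copy $\{i,j\}$, which is impossible. This proves the first property.

For the second, let $Z_i$ consist of $a_i^*$ and all functions $u_{jk}$ with $j\ne i$. It determines $(u_{-i},a_i^*)$. The only parts of $Z_i$ that involve the copy $\{i,j\}$ are $u_{ji}$ and $a_{ij}^*$, and the copies are independent. Thus, for every $a_{-i}$ and every $j\ne i$, Lemma~\ref{lem:hide} gives $\Pr[u_{ij}(a_{ij}^*,a_{ji})=0\mid Z_i]=1/K$. By a union bound, $\E[u_i(a_i^*,a_{-i})\mid Z_i]\ge1-(n-1)/K$. The same bound holds given only $(u_{-i},a_i^*)$, so $v_i(a_i^*)\ge1-\eta$.

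For larger $N$, add duplicates of a fixed action of each player. Both properties are preserved. \qed

\section{Proof of Theorem~\ref{thm:learn}}\label{app:learn}

Write $a^*=a_i^*$. For a finite sequence $s$ of actions of player $i$, let $Y(s)$ be the sequence of the opponents' profiles in the first $|s|$ rounds when she plays $s$. It is a function of $(s,u_{-i},\omega)$, so all the $Y(s)$ are defined on one probability space. Because the opponents are anytime, $Y(s)$ is a prefix of $Y(s')$ whenever $s$ is a prefix of $s'$. Let
\[
h(t)=\max_{s\in[N]^t}I\big(a^*;Y(s)\mid u_i\big),
\]
where $I$ is mutual information in nats. The function $h$ is nondecreasing and takes values in $[0,\ln N]$.

For $t\ge1$, define an anytime algorithm $\LL^{(t)}$ as follows. It plays a sequence $s$ that attains $h(t)$. It then draws $\hat a$ from the conditional law of $a^*$ given $W=(u_i,Y(s))$, using fresh randomness, and plays $\hat a$ forever.

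\begin{lemma}\label{lem:probe}
For every $T>t$, the expected average payoff of $\LL^{(t)}$ in rounds $t+1,\dots,T$ is at least
\[
v-\sqrt{N\big(h(T)-h(t)\big)/2}.
\]
\end{lemma}
\begin{proof}
For each action $a$, let $F_a$ be the opponents' play in rounds $t+1,\dots,T$ when player $i$ plays $s$ and then repeats $a$. Let $R_a\in[0,1]$ be her average payoff in these rounds, which is a function of $(u_i,F_a)$. By the chain rule and the choice of $s$,
\begin{equation}\label{eq:chain}
I(a^*;F_a\mid W)=I\big(a^*;Y(s),F_a\mid u_i\big)-h(t)\le h(T)-h(t).
\end{equation}

Fix a value $w$ of $W$, and let $p_a=\Pr[a^*=a\mid w]$. For each $a$ with $p_a>0$, let $\kappa_a$ be the Kullback--Leibler divergence of the law of $F_a$ given $(w,\,a^*=a)$ from the law of $F_a$ given $w$. The mutual information $I(a^*;F_a\mid W=w)$ is a sum of nonnegative terms, one of which is $p_a\kappa_a$. Given $w$, the action $\hat a$ has law $p$ and is independent of the variables $F_a$. Pinsker's and Jensen's inequalities therefore give
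\begin{align*}
\E[R_{a^*}-R_{\hat a}\mid w]
&=\sum_ap_a\big(\E[R_a\mid w,\,a^*=a]-\E[R_a\mid w]\big)\\
&\le\sum_ap_a\sqrt{\kappa_a/2}
\ \le\ \Big(\tfrac12\sum_aI(a^*;F_a\mid W=w)\Big)^{1/2}.
\end{align*}
Average over $w$, apply Jensen's inequality again, and use \eqref{eq:chain}. This yields $\E R_{a^*}-\E R_{\hat a}\le\sqrt{N(h(T)-h(t))/2}$. Proposition~\ref{prop:commit} gives $\E R_{a^*}\ge v$.
\end{proof}

For the first part of the theorem, choose $t$ with $h(t)\ge\sup_Th(T)-2\delta^2/N$. Since payoffs are nonnegative, $\LL^{(t)}$ has expected average payoff at least $(1-t/T)(v-\delta)$ at every horizon $T>t$.

For the second part, let $\Delta_k=h(q^{k+1})-h(q^{k-1})$ for $k\ge1$. These numbers are nonnegative and sum to at most $2\ln N$. Hence at most $N\ln N/\delta^2$ of them exceed $2\delta^2/N$. For any other $k$, take $t=q^{k-1}$. For each $T\in[q^k,q^{k+1})$ we have $t/T\le\delta$, so the expected average payoff of $\LL^{(t)}$ is at least $(1-t/T)(v-\delta)\ge v-2\delta$. \qed

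\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\subsection{A protocol}\label{app:protocol}

We use the following protocol here and in Appendix~\ref{app:regret}. Each algorithm first rounds its own payoffs to a finite grid in $[0,1]$, with error at most $\kappa$. This changes every gap and every regret by at most $2\kappa$. Since $\kappa$ can be as small as we like, we analyze games whose matrices lie in the resulting finite set $\mathcal M$.

The protocol is specified by an \emph{outcome rule}, which assigns a distribution $\varphi(A,B)$ on $[N]^2$ to each pair $A,B\in\mathcal M$, and by an anytime \emph{fallback} algorithm for each player.
\begin{enumerate}
\item For a fixed number of rounds, each player encodes her matrix in her actions. Every possible sequence of actions is decoded as some element of $\mathcal M$.
\item If the decoded matrices are $A'$ and $B'$, the players follow a fixed sequence of action pairs whose empirical distribution converges to $\varphi(A',B')$.
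\item When a player sees her opponent depart from this sequence, she starts her fallback algorithm and follows it forever.
\end{enumerate}

If both players follow the protocol, the empirical distribution of play converges to $\varphi(A,B)$. Now suppose that $B$ follows it and $A$ plays arbitrarily. Apart from a bounded number of rounds, the play consists of a prefix of the sequence for some $\varphi(A',B)$, followed by a fresh run of $B$'s fallback. Since $\mathcal M$ is finite, the action counts in a prefix of length $t\le T$ are within $o(T)$ of $t\,\varphi(A',B)$, uniformly in $t$ and $A'$. Consequently, if every strategy of $A$ averages at most $d_A+o(1)$ against $B$'s fallback, then her average payoff under any deviation is at most
\begin{equation}\label{eq:dev}
\max\Big\{d_A,\ \max_{A'\in\mathcal M}A\big(\varphi(A',B)\big)\Big\}+o(1).
\end{equation}

\subsection{The fallback algorithms}

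Let $\lambda=1/(48\sqrt N)$. Let $I$ be the set of rows in which the average entry of $A$ is at least $1-24\lambda$. Let $J$ be the set of columns in which the average entry of $B$ is at least $1-24\lambda$. Write $e$, $e_I$ and $e_J$ for the uniform distributions on $[N]$, $I$ and $J$, using $e$ in place of $e_I$ or $e_J$ if the set is empty.

In his fallback, $B$ feeds $A$'s actions $a_1,a_2,\dots$ to exponential weights with a decreasing learning rate. This produces mixed strategies $\beta_t$, each determined by $a_1,\dots,a_{t-1}$, such that his external regret in $\frac1t\sum_{s\le t}a_s\otimes\beta_s$ is $o(1)$, uniformly over all action sequences \cite{CBL}. In round $t$ he plays $(e+e_J+\beta_t)/3$. The fallback of $A$ is symmetric. Define
\[
d_A=\max_\chi\ \tfrac13\big(A(\alpha,e)+A(\alpha,e_J)+A(\chi)\big),
\]
where $\chi$ ranges over the distributions on $[N]^2$ in which $B$ has external regret at most $0$, and $\alpha$ is the row marginal of $\chi$. These $\chi$ are the $(\emptyset,\mathcal E)$-equilibria of \cite{BSV}. By compactness, every strategy of $A$ averages at most $d_A+o(1)$ against $B$'s fallback. Note that $d_A\le\max A$. Define $d_B$ symmetrically.

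\begin{lemma}\label{lem:compromise}
If $d_A>1-\lambda$ and $d_B>1-\lambda$, then some distribution $\psi$ has $A(\psi)\ge3/4$ and $B(\psi)\ge3/4$.
\end{lemma}
\begin{proof}
Let $\chi$ attain $d_A$ and have row marginal $\alpha$. Let $\chi'$ attain $d_B$ and have column marginal $\beta$. Payoffs are at most $1$, so each of the three terms in $d_A$ and in $d_B$ exceeds $1-3\lambda$. From $A(\alpha,e)>1-3\lambda$, Markov's inequality gives $\alpha(I)\ge7/8$. Likewise $\beta(J)\ge7/8$. In particular, $I$ and $J$ are nonempty.

Suppose that $|J|\le1/(24\lambda)$. From $A(\alpha,e_J)>1-3\lambda$ we get $A(\alpha,c)\ge1-3\lambda|J|\ge7/8$ for every $c\in J$. Player $A$ has external regret at most $0$ in $\chi'$, so
\[
A(\chi')\ge A(\alpha,\beta)\ge(7/8)^2>3/4 .
\]
Also $B(\chi')>1-3\lambda>3/4$, so we can take $\psi=\chi'$. If $|I|\le1/(24\lambda)$, the symmetric argument shows that we can take $\psi=\chi$.

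Otherwise, both sets have more than $1/(24\lambda)$ elements, and we take $\psi=e_I\otimes e_J$. Each row $r\in I$ satisfies $\sum_c(1-A(r,c))\le24\lambda N$. Therefore
\[
1-A(\psi)\le24\lambda N/|J|\le576\lambda^2N=1/4 .
\]
The same holds for $B$.
\end{proof}

\subsection{The outcome rule}

Let $f_A$ be a cell that maximizes $A$, chosen as a function of $A$ alone, and define $f_B$ likewise. If both $d_A$ and $d_B$ exceed $1-\lambda$, let $\psi$ be given by Lemma~\ref{lem:compromise}. Otherwise, let $\psi=f_A$ if $d_A>1-\lambda$, and let $\psi=f_B$ if not. In all cases, a player whose value $d_A$ or $d_B$ exceeds $1-\lambda$ gets at least $3/4$ from $\psi$. With $\gamma=2\lambda/3$, set
\[
\varphi(A,B)=\tfrac{1-\gamma}2f_A+\tfrac{1-\gamma}2f_B+\gamma\psi .
\]

We compare both terms of \eqref{eq:dev} with $A(\varphi(A,B))$. A false announcement cannot improve on $f_A$ and does not affect $f_B$, so it gains at most $\gamma<1/2-\lambda/6$. For the other term, $A(f_A)\ge d_A$ gives
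\[
d_A-A(\varphi(A,B))\le\tfrac{1+\gamma}2d_A-\gamma A(\psi).
\]
If $d_A\le1-\lambda$, the right side is at most $(1+\gamma-\lambda)/2=1/2-\lambda/6$. If $d_A>1-\lambda$, it is at most $(1+\gamma)/2-3\gamma/4=1/2-\lambda/6$. The same bounds hold for $B$. Both gaps are thus at most $1/2-1/(288\sqrt N)+o(1)$, and a sufficiently fine grid gives the theorem. \qed

\section{Proof of Theorem~\ref{thm:regret}}\label{app:regret}

\paragraph{Lower bound.}
Let $x=\sqrt\rho$. The rows are $U,D$ and the columns are $L,R$. Player $A$ receives $1-x$ if the column is $L$, and a further $x$ if the row is $D$. Player $B$ receives $1$ at $(U,L)$ and at $(D,R)$, and $0$ elsewhere. Probabilities below refer to the expected empirical distribution of play, and we omit $o(1)$ terms.

Suppose that both players follow their algorithms. The regret of $A$ against $D$ is $x\Pr[U]$, so $\Pr[U]\le\rho/x$. The regret of $B$ against $R$ is $\Pr[D,L]-\Pr[U,L]$, so $\Pr[L]\le\rho+2\rho/x$. Hence $A$ earns at most $(1-x)(\rho+2\rho/x)+x$.

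If $A$ always plays $U$ instead, the regret of $B$ against $L$ is $1-\Pr[L]$, so she earns at least $(1-x)(1-\rho)$. Her gain is at least
\[
1-2x-2\rho(1-x^2)/x\ \ge\ 1-4\sqrt\rho .
\]

\paragraph{Upper bound.}
We use the protocol of Appendix~\ref{app:protocol} with $2\kappa\le\delta$. Each fallback is an anytime algorithm with vanishing swap regret \cite{BM}.

Let $\chi_A$ maximize $A$'s payoff among the distributions in which $B$ has swap regret at most $\rho$, and let $D_A=A(\chi_A)$. Since payoffs are at most $1$, the swap regret of $A$ in $\chi_A$ is at most $1-D_A$. Let
\[
w_A=\min\Big\{\frac12,\ \frac{\rho}{2(1-D_A)}\Big\},
\]
with $w_A=1/2$ if $D_A=1$. Define $\chi_B$, $D_B$ and $w_B$ symmetrically, and let $\chi_0$ be a correlated equilibrium. The outcome rule is
\[
\varphi(A,B)=w_A\chi_A+w_B\chi_B+(1-w_A-w_B)\chi_0 .
\]

Swap regret is a convex function of the distribution, so $A$'s swap regret in $\varphi(A,B)$ is at most $w_A(1-D_A)+w_B\rho\le\rho$. This holds whatever matrix $B$ is announced. Against any opponent, the play consists of a prefix of such a schedule and a run of her fallback, apart from a bounded number of rounds. Her algorithm therefore has swap regret at most $\rho$, and by symmetry so does $B$'s.

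It follows by compactness that any deviation by $A$ earns at most $D_A+o(1)$. Following the protocol earns at least $w_AD_A-o(1)$. If $w_A=1/2$, her gap is at most $1/2+o(1)$. Otherwise, put $y=1-D_A$. Up to $o(1)$, her gap is at most
\[
(1-y)\Big(1-\frac{\rho}{2y}\Big)=1+\frac\rho2-y-\frac\rho{2y}\le\big(1-\sqrt{\rho/2}\big)^2 .
\]
The same holds for $B$. Undoing the rounding adds at most $\delta$ to each regret and each gap. \qed

\section{Proof of Theorem~\ref{thm:indep}}\label{app:indep}

Consider the one-shot Bayesian game in which $G\sim\D$ and player $i$ observes $u_i$. It is finite, so it has an equilibrium $(\sigma_1,\dots,\sigma_n)$, where $\sigma_i(u_i)$ is a mixed action. Let $\mu_i=\E\,\sigma_i(u_i)$.

In the first round, player $i$ draws an action from $\sigma_i(u_i)$. She repeats it for as long as all players have repeated their first actions. Once anyone changes, she plays a fresh independent draw from $\mu_i$ in every later round.

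Fix player $i$ and condition on $u_i$. By independence, the others' first profile $a_{-i}$ has the product law $\mu_{-i}$. Following the algorithm therefore earns $v=\max_au_i(a,\mu_{-i})$ per round in expectation.

Now consider any other algorithm for player $i$, and let $X$ be its payoff in the first round. Its first action is independent of $a_{-i}$, so $\E X\le v$. It earns $X$ in each round before its first change of action, and at most $1$ in the round of that change. In each later round it earns at most $v$ in conditional expectation. Its expected average payoff is thus at most $\E\max\{X,v\}+1/T$. For $X\in[0,1]$ we have $\max\{X,v\}\le v+(1-v)X$, and so
\[
\E\max\{X,v\}\le v+v(1-v)\le v+1/4 .
\]
Averaging over $u_i$ completes the proof. \qed

\end{document}
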